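\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks,bookmarksnumbered]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\cp}{cp}
\newcommand{\ind}{\overline K}
\title{Clique partitions and forbidden induced bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35, 05C70}
\keywords{Clique partition, induced subgraph, four-cycle, fractional packing, stability}
\begin{document}
\begin{abstract}
We study the largest clique partition number of an $n$-vertex graph with a forbidden induced subgraph. For every $t\ge1$ and every $n$ above an absolute constant, we determine this maximum exactly when the forbidden graph is $K_{t+1,t+1}$. It equals $tn^2/(4t+2)+O(n)$ and is attained by joining $t$ disjoint cliques to an independent set. In particular, the bound $\lfloor n(n+1)/6\rfloor$, recently proved for large chordal graphs in answer to a question of Erd\H{o}s, Ordman and Zalcstein, holds for all large graphs with no induced four-cycle. For fixed $t$ we find the equality graphs and the optimal rate of stability. We also determine the asymptotic maximum for every forbidden graph with more than twenty vertices; unbalanced bicliques lead to a second extremal family. The main tool is an inequality for signed degrees, obtained by growing an induced biclique greedily in a solution of the dual linear program.
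\end{abstract}
\maketitle

\section{Introduction}

The clique partition number $\cp(G)$ is the least number of complete subgraphs of $G$ that contain every edge exactly once. By a theorem of Erd\H{o}s, Goodman and P\'osa \cite{EGP}, it is at most $\lfloor n^2/4\rfloor$ for graphs of order $n$, with equality for balanced complete bipartite graphs. Erd\H{o}s, Ordman and Zalcstein \cite{EOZ} found chordal graphs that need about $n^2/6$ cliques, and asked whether a chordal graph can need substantially more. Okechukwu \cite{Oke} recently showed that the maximum for chordal graphs is $\lfloor n(n+1)/6\rfloor$ when $n$ is large. That proof, and its extension to bounded simplicial defect, rest on elimination orders. We show that the chordal bound needs only the absence of induced four-cycles, and that it is the first case of a Tur\'an-type theorem ending at the Erd\H{o}s--Goodman--P\'osa bound.

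Call a graph \emph{$H$-free} if it has no \emph{induced} copy of $H$, and let $\cp(n,H)$ be the maximum of $\cp(G)$ over $H$-free graphs of order $n$. Unless $H$ is complete bipartite or edgeless, all complete bipartite graphs are $H$-free, so $\cp(n,H)=\lfloor n^2/4\rfloor$. The problem therefore concerns bicliques.

Let $U_t(k)$ be the disjoint union of $t$ possibly empty cliques, as equal in order as possible, with $k$ vertices in total. Let $u_t(k)$ be its number of edges, and write $\vee$ for the join. Put
\begin{equation}\label{eq:profile}
 F_t(n)=\max_{0\le k\le n}\{k(n-k)-u_t(k)\},
 \qquad k_t(n)=\left\lfloor\frac{t(n+1)}{2t+1}\right\rfloor .
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, for all $t\ge1$ and $n\ge n_0$,
\[
 \cp(n,K_{t+1,t+1})=F_t(n)=\frac{t}{4t+2}\,n^2+O(n).
\]
The upper bound holds with cliques of order at most four. If $n$ is sufficiently large in terms of $t$, the graphs attaining the maximum are exactly
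\begin{equation}\label{eq:extremal}
 U_t(k)\vee\ind_{n-k},\qquad k\in\{k_t(n),k_t(n+1)\}.
\end{equation}
\end{theorem}

The parameter $t$ may depend on $n$. For $t\ge n/2$ the restriction is vacuous and $F_t(n)=\lfloor n^2/4\rfloor$. At the other end we obtain the following strengthening of \cite[Corollary~1.2]{Oke}.

\begin{corollary}\label{cor:C4}
For all sufficiently large $n$, every graph of order $n$ with no induced four-cycle satisfies
\[
 \cp(G)\le\left\lfloor\frac{n(n+1)}6\right\rfloor .
\]
Equality holds only for $K_k\vee\ind_{n-k}$ with $k\in\{\lfloor(n+1)/3\rfloor,\lfloor(n+2)/3\rfloor\}$.
\end{corollary}

Theorem~\ref{thm:main} settles the extremal problem in every class of $K_{t+1,t+1}$-free graphs that contains the graphs \eqref{eq:extremal}. One such class consists of the graphs of tree-independence number at most $t$ \cite{DMS}. Another, for $t=2$, is the class of disk graphs. These are $K_{3,3}$-free because triangle-free disk graphs are planar \cite{MPW}, and \eqref{eq:extremal} is represented by copies of two large disjoint disks and a row of small disks meeting both. The maximum for disk graphs is thus $n^2/5+O(n)$. The results of \cite{Oke} for positive defect concern classes that contain four-cycles, and are not implied by ours.

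For unbalanced bicliques a second construction competes with the first, namely the join of two graphs of the form $U_q(k)$. We show that one of the two is asymptotically optimal, apart from finitely many cases that we leave open.

\begin{theorem}\label{thm:unbalanced}
Let $0\le p\le q$. Suppose that $q\ge14$, or that $p\ge2$ and $q\le2p+1$. Then
\begin{equation}\label{eq:density}
 \lim_{n\to\infty}\frac{\cp(n,K_{p+1,q+1})}{n^2}=
 \begin{cases}
 \dfrac{p}{4p+2},&q\le3p+1,\\[8pt]
 \dfrac{q^2-2}{2q(2q+3)},&q\ge3p+2.
 \end{cases}
\end{equation}
For $q\ge14$ the second value is also the limit for $\ind_{q+1}$. Consequently $\lim\cp(n,H)/n^2$ is determined for every graph $H$ with more than twenty vertices.
\end{theorem}

Okechukwu \cite[Section~7]{Oke} asked how the distance from an extremal graph depends on the deficit in the clique partition number. The next theorem answers this for chordal graphs, as part of a statement for all $t$. An \emph{edit} adds or deletes one edge.

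\begin{theorem}\label{thm:stability}
For every $t\ge1$ there is a constant $C_t$ such that the following holds for large $n$. Let $G$ be a $K_{t+1,t+1}$-free graph of order $n$ with $\cp(G)=F_t(n)-r$. Then at most $C_tr$ edits turn $G$ into the join of an independent set with a disjoint union of at most $t$ cliques, and at most $C_tn\sqrt r$ edits turn $G$ into a graph in \eqref{eq:extremal}. The order $n\sqrt r$ is best possible.
\end{theorem}

In the dual of the fractional partition problem, edges receive real weights and every small clique has total weight at most one. We grow an induced biclique by repeatedly adding the heaviest available edge. When this process stops, the signed degrees of the chosen vertices and of one further vertex have a small sum. This inequality replaces the elimination order. For unbalanced bicliques we use instead a weighted form of the Caro--Wei bound \cite{Caro,Wei} inside a common neighbourhood.

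The route from a fractional bound through stability to an exact partition is an established one; see \cite{BLPPPV,Zhang,Oke}, and \cite{BHKNW} for the fractional method. From \cite{Oke} we take the rounding lemma, the deletion of a vertex of least signed degree, the use of list edge-colouring, and the treatment of exceptional vertices by matchings. The greedy extension of edges on the sparse side of a cut appears in \cite{Zhang}. Our lower bounds use an inequality of Erd\H{o}s, Faudree and Ordman \cite{EFO}, which Ning \cite{Ning} applied to joins of disjoint unions of cliques for a different problem.

Section~\ref{sec:cuts} contains the examples and an exact inequality for cuts. Section~\ref{sec:fractional} proves the signed degree inequality and its stability. Section~\ref{sec:integral} constructs integral partitions, and Section~\ref{sec:exact} deduces Theorems~\ref{thm:main} and \ref{thm:stability}. Theorem~\ref{thm:unbalanced} is proved in Section~\ref{sec:unbalanced}. We end with open problems.

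\section{Cuts and the extremal examples}\label{sec:cuts}

Graphs are finite and simple, and $n$ denotes the order of $G$. We write $\cp_L(G)$ for the least size of a partition into cliques of order at most $L$, and put $\mu_t=t/(2t+1)$. For a vertex set $A$, the graph $G[A]$ has $e(A)$ edges and maximum degree $\Delta_A$. Given disjoint sets $A,B$, an edge is \emph{internal} if it lies inside one of them, and a \emph{cross edge} if it joins them. The number of cross edges is $e(A,B)$, and
\[
 S(A,B)=e(A,B)-e(A)-e(B).
\]
For $v\in A\cup B$, the \emph{cross non-degree} $h(v)$ is the number of non-neighbours of $v$ on the opposite side.

\begin{lemma}[{\cite[Lemma~4]{EFO}}]\label{lem:EFO}
If $V(G)=A\sqcup B$, then $\cp(G)\ge e(A,B)-e(A)-2e(B)$.
\end{lemma}
\begin{proof}
A clique with $i$ vertices in $A$ and $j$ in $B$ contributes $ij-\binom i2-2\binom j2$ to the right side. This is at most $\binom{j+1}2-2\binom j2=j(3-j)/2\le1$.
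\end{proof}

\begin{lemma}\label{lem:profile}
The function $g_n(k)=k(n-k)-u_t(k)$ is maximized exactly at $k_t(n)$ and $k_t(n+1)$. Moreover,
\[
 F_t(n)-F_t(n-1)=k_t(n),\qquad F_t(n)=\mu_tn^2/2+O(n),
\]
where the implied constant is absolute, and $F_1(n)=\lfloor n(n+1)/6\rfloor$.
\end{lemma}
\begin{proof}
We have $g_n(k)-g_n(k-1)=n+2-2k-\lceil k/t\rceil$. This is positive exactly when $k\le k_t(n)$, and nonnegative exactly when $k\le k_t(n+1)$. The two thresholds differ by at most one, which gives the maximizers. In particular $k=k_t(n)$ maximizes both $g_{n-1}$ and $g_n$, and $g_n(k)-g_{n-1}(k)=k$. Summing these increments gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:examples}
The graphs \eqref{eq:extremal} are $K_{t+1,t+1}$-free and have clique partition number at least $F_t(n)$. For each fixed $q\ge2$, there are graphs of order $n$ with independence number at most $q$ and clique partition number at least
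\[
 \frac{q^2-2}{2q(2q+3)}\,n^2-O(n).
\]
\end{lemma}
\begin{proof}
Every independent $(t+1)$-set of $U_t(k)\vee\ind_{n-k}$ lies in $\ind_{n-k}$, so no edge joins two such sets. Lemmas~\ref{lem:EFO} and \ref{lem:profile} give the bound. For the second assertion, apply Lemma~\ref{lem:EFO} to $U_q(k)\vee U_q(n-k)$ with $k=\lfloor(q+2)n/(2q+3)\rfloor$. It gives $k(n-k)-k^2/(2q)-(n-k)^2/q-O(n)$, which is the stated quantity.
\end{proof}

The following inequality holds at every order. We shall eventually reduce Theorem~\ref{thm:main} to it.

\begin{lemma}\label{lem:cut}
If $G$ is $K_{t+1,t+1}$-free and $V(G)=A\sqcup B$, then $S(A,B)\le F_t(n)$.
\end{lemma}
\begin{proof}
Let $d$ be the minimum, over all vertices, of the cross degree minus the internal degree. By induction and Lemma~\ref{lem:profile}, it is enough to show that $d\le k_t(n)$. Suppose otherwise. Then $|A|,|B|\ge d\ge1$ and
\[
 t(n-2d+1)<d.
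\]
At a vertex of $A$, the internal degree and the cross non-degree are each at most $|B|-d$. At a vertex of $B$ they are at most $|A|-d$.

Since $t(|B|-d+1)<d\le|A|$, we can choose an independent $(t+1)$-set in $A$ greedily. Its common neighbourhood in $B$ has at least
\[
 |B|-(t+1)(|B|-d)=d-t(|B|-d)>t(|A|-d+1)
\]
vertices. It therefore contains an independent $(t+1)$-set, and we have an induced $K_{t+1,t+1}$.
\end{proof}

\section{Signed degrees and induced bicliques}\label{sec:fractional}

A \emph{weighting} of $G$ assigns a number $z_e\in[-4,1]$ to each edge so that every clique of order three or four has total weight at most one. Put $z_{uv}=0$ when $uv$ is not an edge, including when $u=v$, and define
\[
 z(G)=\sum_{e\in E(G)}z_e,\qquad d_z(v)=\sum_u z_{uv},\qquad \delta_z=\min_v d_z(v).
\]
A weighting restricts to a weighting of each induced subgraph.

By linear programming duality, $\max_z z(G)$ is the fractional relaxation of $\cp_4(G)$. The lower bound $-4$ is harmless, because smaller coordinates can be raised to $-4$ without violating any constraint. The next statement is thus the case $L=4$ of \cite[Lemma~3.4]{Oke}, which is derived there from the packing theorem of Haxell and R\"odl \cite{HR}.

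\begin{lemma}\label{lem:rounding}
For every $\zeta>0$, every graph $G$ of sufficiently large order has a weighting with $\cp_4(G)\le z(G)+\zeta n^2$.
\end{lemma}

\begin{lemma}\label{lem:triangle}
Let $z$ be a weighting, and let $Q$ be a triangle whose three weights are nonnegative. Then $\sum_{u\in Q}z_{uv}\le1$ for every vertex $v$. If $v\notin Q$ is adjacent to two vertices $a,b\in Q$, this sum is at most $1-z_{ab}$.

Consequently, every weighting with $\delta_z>2n/5$ admits a partition $V(G)=A\sqcup B$ in which all internal edges have negative weight.
\end{lemma}
\begin{proof}
For the first two assertions, use the constraint on the clique $\{v\}\cup(N(v)\cap Q)$. Summing over $v$ shows that such a triangle forces $3\delta_z\le n$. If $\delta_z>2n/5$, the edges of nonnegative weight therefore form a triangle-free graph of minimum degree greater than $2n/5$. Every such graph is bipartite, by the theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}.
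\end{proof}

\subsection{A greedy biclique}\label{sec:greedy}

Let $z$ be a weighting with at least one positive edge. Choose an edge $a_1b_1$ of maximum weight $m_1$, and put
\[
 A_1=\{v\in N(b_1)\setminus N[a_1]:z_{vb_1}\ge0\},\qquad
 B_1=\{v\in N(a_1)\setminus N[b_1]:z_{va_1}\ge0\}.
\]
As long as some edge between $A_{i-1}$ and $B_{i-1}$ has positive weight, choose such an edge $a_ib_i$ of maximum weight $m_i$, with $a_i\in A_{i-1}$, and put
\[
 A_i=(A_{i-1}\cap N(b_i))\setminus N[a_i],\qquad
 B_i=(B_{i-1}\cap N(a_i))\setminus N[b_i].
\]
Suppose the process stops after $\ell$ edges. Then $m_1\ge\dots\ge m_\ell>0$, and the set $W$ of the $2\ell$ chosen vertices induces $K_{\ell,\ell}$. Define
\[
 R=A_\ell\cup B_\ell,\qquad
 \phi_i(v)=1-z_{va_i}-z_{vb_i},\qquad
 \Phi(v)=\sum_{i=1}^{\ell}\phi_i(v).
\]
Each $\phi_i$ is nonnegative. Indeed, $\phi_i(v)\ge m_i$ if $v$ is adjacent to both $a_i$ and $b_i$, and otherwise at most one of the two weights is nonzero.

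\begin{lemma}\label{lem:greedy}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v\notin R\cup W$, then $\Phi(v)\ge m_\ell$.
\item If $w\in R\cup\{a_\ell,b_\ell\}$ and $v\notin R\cup W$, then $z_{wv}\le\Phi(v)$.
\item If $w,v\in R$, then $z_{wv}\le\Phi(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w,v\in A_1$ are adjacent, the triangle $wvb_1$ gives
\begin{equation}\label{eq:sameside}
 z_{wv}\le\phi_1(v)-z_{wb_1}.
\end{equation}
Hence $z_{wv}\le\Phi(v)$ for all $w,v\in A_1$, adjacent or not, and likewise for all $w,v\in B_1$. Since no edge between $A_\ell$ and $B_\ell$ is positive, this proves (iii).

Now let $v\notin R\cup W$, and let $j$ be the least index with $v\notin A_j\cup B_j$. We claim that
\begin{equation}\label{eq:exit}
 \Phi(v)\ge m_j.
\end{equation}
If $v$ is adjacent to both or neither of $a_j,b_j$, then $\phi_j(v)\ge m_j$. So suppose, by symmetry, that $v$ is adjacent to $b_j$ only. If $j=1$, then $v\notin A_1$ means that $z_{vb_1}<0$, and $\phi_1(v)>1$. If $j>1$, then $v\notin A_{j-1}$, since otherwise $v\in A_j$. Thus $v$ and $b_j$ both lie in $B_{j-1}\subseteq B_1$. The triangle $va_1b_j$ gives
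\[
 \phi_1(v)+\phi_j(v)=2-z_{va_1}-z_{vb_j}\ge1+z_{a_1b_j}\ge1.
\]
This proves \eqref{eq:exit}, and with it (i).

For (ii), assume by symmetry that $w\in A_\ell\cup\{a_\ell\}$. If $j=1$, then $z_{wv}\le m_1\le\Phi(v)$. If $j>1$, then $w\in A_{j-1}$. Either $v\in A_{j-1}$, a case covered in the first paragraph, or $v\in B_{j-1}$. In the latter case the choice of $a_jb_j$ gives $z_{wv}\le m_j\le\Phi(v)$.
\end{proof}

\begin{theorem}\label{thm:signed}
Every weighting of a $K_{t+1,t+1}$-free graph of order $n$ satisfies
\[
 \delta_z\le\mu_t(n+2),\qquad z(G)\le\mu_t\,n(n+5)/2.
\]
\end{theorem}
\begin{proof}
We may assume that some edge is positive. Run the process above; then $\ell\le t$. Take $w\in R$, or $w=a_\ell$ if $R$ is empty. By Lemma~\ref{lem:greedy}, $z_{wv}\le\Phi(v)$ for all $v\notin W$. Therefore
\begin{equation}\label{eq:degreesum}
 \delta_z\le d_z(w)\le\sum_v\Phi(v)+2\ell\le\ell(n-2\delta_z)+2\ell.
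\end{equation}
Thus $\delta_z\le\mu_\ell(n+2)\le\mu_t(n+2)$. The second bound follows by repeatedly deleting a vertex of least signed degree.
\end{proof}

\subsection{The structure near equality}

Consider a sequence of pairs $(G,t)$ in which $G$ is $K_{t+1,t+1}$-free, $n\to\infty$, and $t$ is either constant or tends to infinity. Put
\[
 \mu=\lim\mu_t\in[1/3,1/2],\qquad \nu=1-2\mu.
\]
Thus $\mu=t\nu$ when $t$ is constant, and $\nu=0$ otherwise. Call the sequence \emph{near-extremal} if $\cp_4(G)\ge\mu n^2/2-o(n^2)$. Asymptotic notation refers to the sequence and is uniform over vertices. ``Almost all'' allows $o(n)$ exceptional vertices or $o(n^2)$ exceptional pairs.

\begin{proposition}\label{prop:structure}
In a near-extremal sequence there are partitions $V(G)=A^*\sqcup B^*\sqcup X$ such that all cross non-degrees between $A^*$ and $B^*$ are $o(n)$, and
\[
 |X|=o(n),\quad |A^*|=\mu n+o(n),\quad
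 \Delta_{A^*}\le\nu n+o(n),\quad \Delta_{B^*}=o(n).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rounding}, there are weightings with $z(G)\ge\mu n^2/2-\gamma n^2$, where $1/n\le\gamma\to0$. Repeatedly delete a vertex whose signed degree is less than $\mu-\sqrt\gamma$ times the current order. After $j$ deletions, the remaining weight is at least
\[
 \mu(n-j)^2/2+\sqrt\gamma\,jn/2-O(\gamma n^2).
\]
Theorem~\ref{thm:signed} gives $j=O(\sqrt\gamma\,n)$. The deleted vertices will belong to $X$, so we may assume that
\begin{equation}\label{eq:mindeg}
 \delta_z\ge\mu n-o(n).
\end{equation}
The main task is to find a partition $V(G)=A\sqcup B$ with
\begin{equation}\label{eq:heavycut}
 |A|=\mu n+o(n),\qquad \sum_{a\in A,\,b\in B}(1-z_{ab})=o(n^2).
\end{equation}
If $t\to\infty$, then $\mu=1/2$ and we use the partition from Lemma~\ref{lem:triangle}. Every vertex sends weight at least $n/2-o(n)$ to the opposite side, which implies \eqref{eq:heavycut}.

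Suppose that $t$ is constant, and use the notation of Section~\ref{sec:greedy}. By \eqref{eq:degreesum} and \eqref{eq:mindeg},
\[
 \mu n-o(n)\le\sum_v\Phi(v)\le\ell\nu n+o(n).
\]
Hence $\ell=t$ for large $n$, and $\sum_v\Phi(v)=\mu n+o(n)$. It follows from \eqref{eq:mindeg} that
\begin{equation}\label{eq:profilematch}
 \sum_v|\Phi(v)-z_{wv}|=o(n)
\end{equation}
whenever $z_{wv}\le\Phi(v)$ for almost all $v$. By Lemma~\ref{lem:greedy}, this applies to every $w\in R$.

We first show that $|R|=\Omega(n)$. If $|R|=o(n)$ along a subsequence, then \eqref{eq:profilematch} also holds for $a_t$ and $b_t$. For almost all $v$, both $z_{va_t}$ and $z_{vb_t}$ equal $\Phi(v)+o(1)$, and
\[
 \Phi(v)\ge\phi_t(v)=1-2\Phi(v)+o(1).
\]
So almost every vertex is joined to both $a_t$ and $b_t$ by edges of weight at least $1/3-o(1)$. One such vertex forms a triangle $Q$ of positive edges with $a_t$ and $b_t$. Summing the bound of Lemma~\ref{lem:triangle} for $Q$ gives $3\mu\le1-m_t+o(1)$. This is impossible for $t\ge2$, since then $\mu\ge2/5$. It is impossible for $t=1$ because $m_1\ge\delta_z/n$.

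Next we show that
\begin{equation}\label{eq:vanish}
 \sum_{v\in R}\Phi(v)=o(n).
\end{equation}
The function $\Phi$ is bounded. If \eqref{eq:vanish} fails, then along a subsequence $\Phi$ is bounded away from zero on a set $Y$ of linear size, which by symmetry we may take inside $A_t$. By \eqref{eq:profilematch}, almost all pairs $w,v\in Y$ satisfy $z_{wv}=\Phi(v)+o(1)$, and so are edges. Now \eqref{eq:sameside} gives $z_{wb_1}=o(1)$ for almost all $w\in Y$. For these vertices $\Phi(w)\ge\phi_1(w)=1-o(1)$. Almost all pairs in $Y$ therefore have weight $1-o(1)$, contrary to the triangle constraints.

By these two facts, some $v\in R$ has $\Phi(v)=o(1)$; say $v\in A_t$. The choice of $a_tb_t$ gives
\[
 m_t\ge z_{vb_t}=1-\phi_t(v)=1-o(1).
\]
Put $B=R$ and $A=V(G)\setminus R$. By Lemma~\ref{lem:greedy}(i), $\Phi\ge1-o(1)$ on $A\setminus W$. Thus \eqref{eq:profilematch} gives $\sum_{a\in A}(1-z_{ab})=o(n)$ for every $b\in B$. It also shows that $\Phi=1+o(1)$ on almost all of $A$. Together with \eqref{eq:vanish}, this gives $|A|=\mu n+o(n)$ and proves \eqref{eq:heavycut}.

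In either case, remove $o(n)$ further vertices to obtain $A^*\subseteq A$ and $B^*\subseteq B$ in which each vertex contributes $o(n)$ to the sum in \eqref{eq:heavycut}. All cross non-degrees are then $o(n)$. The ends of an internal edge have a common neighbour to which both are joined with weight $1-o(1)$. Every internal edge therefore has weight at most $-1+o(1)$. Now \eqref{eq:mindeg} gives $\Delta_{A^*}\le|B^*|-\mu n+o(n)$ and $\Delta_{B^*}\le|A^*|-\mu n+o(n)$, as required.
\end{proof}

\section{Integral partitions near a cut}\label{sec:integral}

We use the theorem of Borodin, Kostochka and Woodall \cite{BKW} that a graph of maximum degree $\Delta$ can be properly edge-coloured from arbitrary lists of size at least $\lfloor3\Delta/2\rfloor$.

\begin{lemma}\label{lem:extend}
Let $V(G)=A\sqcup B$, and suppose that all cross non-degrees are at most $h$. If some $\sigma>0$ satisfies
\[
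 |A|>2h+2\Delta_B+\frac{e(B)}\sigma,\qquad
 |B|\ge\frac32\Delta_A+2h+4(\sigma+1),
\]
then $\cp_3(G)\le S(A,B)$.
\end{lemma}
\begin{proof}
Process the edges $bb'$ of $G[B]$ one at a time. Extend each to a triangle through a vertex $a\in A$ that has been chosen fewer than $\sigma$ times, and for which $ab$ and $ab'$ are unused edges. At most $2h+2\Delta_B+e(B)/\sigma$ vertices of $A$ are unavailable, so this is possible.

Each vertex of $A$ has now lost at most $2(\sigma+1)$ cross edges. Give each edge of $G[A]$ the list of vertices of $B$ joined to both of its ends by unused edges. These lists have size at least $3\Delta_A/2$. A proper colouring from the lists extends all edges of $G[A]$ to further edge-disjoint triangles. Taking the remaining edges singly, we obtain $e(G)-2e(A)-2e(B)=S(A,B)$ parts.
\end{proof}

Each exceptional vertex of Proposition~\ref{prop:structure} can either be added to one side of the cut or be covered at a discount.

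\begin{proposition}\label{prop:construction}
Fix $0<c\le1/50$. All sufficiently large members of a near-extremal sequence have a partition $V(G)=A\sqcup B\sqcup T$ such that
\begin{equation}\label{eq:construction}
 \cp_3(G)\le S(A,B)+F_t(n)-F_t(n-|T|)-\frac c2|T|n.
\end{equation}
Moreover, $|B|\ge n/2-o(n)$, $e(B)=o(n^2)$, and all cross non-degrees between $A$ and $B$ are at most $cn+o(n)$.
\end{proposition}
\begin{proof}
Take $A^*,B^*,X$ from Proposition~\ref{prop:structure}, and note that $|B^*|=(\mu+\nu)n+o(n)$. For $x\in X$, let $a(x)$ and $b(x)$ count the neighbours of $x$ in $A^*$ and in $B^*$. Obtain $A$ from $A^*$ by adding every $x$ with $b(x)-a(x)\ge(\mu-c)n$. Obtain $B$ from $B^*$ by adding every $x$ with $a(x)-b(x)\ge(\mu-c)n$. Let $T$ be the rest of $X$.

A vertex added to $B$ has at most $cn+o(n)$ neighbours in $B^*$, and at most that many non-neighbours in $A^*$. A vertex $x$ added to $A$ has $a(x)\le(\nu+c)n+o(n)$. We claim that it also has
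\begin{equation}\label{eq:fullclique}
 a(x)\ge\nu n-o(n).
\end{equation}
This is trivial if $\nu=0$, so let $t$ be constant. Any $t$ vertices of $A^*$ have, together with $x$, linearly many common neighbours in $B^*$. Since $\Delta_{B^*}=o(n)$, these include an independent $(t+1)$-set. Hence $A^*\setminus N(x)$ contains no independent $t$-set, and
\[
 |A^*\setminus N(x)|\le(t-1)(\Delta_{A^*}+1)\le(\mu-\nu)n+o(n).
\]
This proves \eqref{eq:fullclique}, and so $b(x)\ge|B^*|-cn-o(n)$. We conclude that all cross non-degrees between $A$ and $B$ are at most $cn+o(n)$, and that
\[
 \Delta_A\le(\nu+c)n+o(n),\qquad \Delta_B\le cn+o(n),\qquad e(B)=o(n^2).
\]

For each $x\in T$ in turn, choose a maximal matching $M_x$ of previously unused edges between $N(x)\cap A^*$ and $N(x)\cap B^*$. These matchings use at most $|T|=o(n)$ edges at any vertex, and the cross non-degrees between $A^*$ and $B^*$ are $o(n)$. Maximality therefore gives
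\[
 |M_x|\ge\min\{a(x),b(x)\}-o(n).
\]
Extend the edges of $M_x$ to triangles through $x$, and take all other edges meeting $T$ singly.

What remains is $G[A\cup B]$ with the matchings deleted. Lemma~\ref{lem:extend} applies to it with $h=cn+o(n)$ and $\sigma=cn$. Indeed, its two conditions follow for large $n$ from
\[
 \mu>4c,\qquad \mu-\frac\nu2\ge\frac16>\frac{15}2c.
\]
It gives at most $S(A,B)-\sum_x|M_x|$ further parts. In total,
\begin{align*}
 \cp_3(G)&\le S(A,B)+\sum_{x\in T}\bigl(a(x)+b(x)-2|M_x|+|X|\bigr)\\
 &\le S(A,B)+|T|\bigl((\mu-c)n+o(n)\bigr),
\end{align*}
since $|a(x)-b(x)|<(\mu-c)n$ on $T$. By Lemma~\ref{lem:profile}, $F_t(n)-F_t(n-|T|)\ge|T|(\mu n-o(n))$. This gives \eqref{eq:construction}.
\end{proof}

\section{Exactness and stability}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is in Lemma~\ref{lem:examples}. If no $n_0$ works for the upper bound, there is a sequence of pairs $(G,t)$ with $n\to\infty$, $G$ $K_{t+1,t+1}$-free, and $\cp_4(G)>F_t(n)$. Pass to a subsequence on which $t$ is constant or tends to infinity. It is near-extremal by Lemma~\ref{lem:profile}. Lemma~\ref{lem:cut} bounds the term $S(A,B)$ in \eqref{eq:construction} by $F_t(n-|T|)$. Hence $\cp_3(G)\le F_t(n)$ for large members of the subsequence, a contradiction.

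Now fix $t$, and consider any sequence of $K_{t+1,t+1}$-free graphs with $n\to\infty$ and
\[
 r=F_t(n)-\cp(G)=o(n^2).
\]
Apply Proposition~\ref{prop:construction} with $c=1/(50t)$. Any $t+1$ vertices of $A$ have linearly many common neighbours in $B$. Since $e(B)=o(n^2)$, these include an independent $(t+1)$-set. Thus $G[A]$ has independence number at most $t$. With $k=|A|$, Tur\'an's theorem gives
\[
 r_A=e(A)-u_t(k)\ge0,
\]
with equality only if $G[A]=U_t(k)$. Put $n'=n-|T|$ and $D=|A||B|-e(A,B)$. Then $S(A,B)=g_{n'}(k)-D-e(B)-r_A$, and \eqref{eq:construction} yields
\begin{equation}\label{eq:deficit}
 r\ge\bigl(F_t(n')-g_{n'}(k)\bigr)+D+e(B)+r_A+\frac{|T|n}{100t}.
\end{equation}
Every term on the right is nonnegative. If $r=0$, they all vanish, and Lemma~\ref{lem:profile} shows that $G$ is one of the graphs \eqref{eq:extremal}. Since the sequence was arbitrary, this holds for all equality graphs of sufficiently large order.
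\end{proof}

Corollary~\ref{cor:C4} is the case $t=1$, because $K_{2,2}$ is the four-cycle.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Suppose that no constant $C_t$ works. Since $n^2$ edits always suffice, a sequence of counterexamples with $n\to\infty$ and $C_t\to\infty$ has $r=o(n^2)$. So \eqref{eq:deficit} applies. By Theorem~\ref{thm:main} we may assume that $r\ge1$.

F\"uredi \cite{Furedi} proved that a $K_{t+1}$-free graph with $j$ edges fewer than the Tur\'an graph of the same order can be made complete $t$-partite, with empty parts allowed, by at most $3j$ edits. Applied to the complement of $G[A]$, this turns $G[A]$ into disjoint cliques of orders $s_1,\dots,s_t$ with at most $3r_A$ edits. Make $B\cup T$ independent and complete to $A$. The total number of edits is at most
\[
 3r_A+D+e(B)+|T|n\le100tr.
\]

The resulting graph has $\sum_i s_i=k$, and \eqref{eq:deficit} gives
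\[
 k(n-k)-\sum_{i=1}^t\binom{s_i}2\ge g_{n'}(k)-4r_A\ge F_t(n)-O_t(r).
\]
As a function of real $s_1,\dots,s_t$, the left side is a strictly concave quadratic whose Hessian depends only on $t$, and its maximum is $F_t(n)+O_t(1)$. Hence $(s_i)$ is within $O_t(\sqrt r)$ of the vector of clique orders in \eqref{eq:extremal}. Moving that many vertices costs $O_t(n\sqrt r)$ edits. As $r\le n\sqrt r$, both bounds hold along the sequence with a fixed constant, a contradiction.

For sharpness, take $U_t(k)\vee\ind_{n-k}$ with $k=k_t(n)-j$ and $1\le j\le k_t(n)$. Lemma~\ref{lem:EFO} and the increments of $g_n$ give $r=O(j^2)$. This graph has $\Omega_t(jn)$ fewer edges than each graph in \eqref{eq:extremal}.
\end{proof}

\section{Unbalanced bicliques}\label{sec:unbalanced}

Let $p,q$ satisfy the hypotheses of Theorem~\ref{thm:unbalanced}, and put
\[
 \lambda=\max\left\{\frac p{2p+1},\frac{q^2-2}{q(2q+3)}\right\}\ge\frac25.
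\]
The first term is the larger one exactly when $p(3q+4)>q^2-2$, that is, when $q\le3p+1$. So the right side of \eqref{eq:density} is $\lambda/2$.

\begin{proposition}\label{prop:unbalanced}
Every weighting of a $K_{p+1,q+1}$-free graph of order $n$ satisfies $\delta_z\le\lambda n+3$.
\end{proposition}

Fix a counterexample, and put $\delta=\delta_z-3>\lambda n$. Lemma~\ref{lem:triangle} gives a partition $V(G)=A\sqcup B$ in which all internal edges are negative. Both sides are nonempty. Define
\[
 \alpha=|A|-\delta,\qquad\beta=|B|-\delta,\qquad\varepsilon=\alpha+\beta=n-2\delta.
\]
For $a\in A$ and $b\in B$ put $\eta_{ab}=1-z_{ab}\ge0$, and let $\eta(v)$ be the sum of these numbers over the cross pairs at $v$. Then $h(v)\le\eta(v)$. The bound $d_z(a)\ge\delta+3$ reads
\begin{equation}\label{eq:budget}
 3+\sum_{a'\in A}|z_{aa'}|\le\beta-\eta(a).
\end{equation}
For every edge $aa'$ of $G[A]$ and every $b\in B$ we have
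\begin{equation}\label{eq:tri}
 |z_{aa'}|\ge1-\eta_{ab}-\eta_{a'b}.
\end{equation}
This is a triangle constraint if $b$ is a common neighbour, and otherwise its right side is nonpositive. These inequalities, and the three lemmas below, also hold with $(A,\alpha)$ and $(B,\beta)$ exchanged. In particular $\alpha,\beta\ge3$, and $\delta>\lambda n$ becomes
\begin{equation}\label{eq:ratio}
 \frac\delta\varepsilon>\max\left\{p,\frac{q^2-2}{3q+4}\right\}\ge2.
\end{equation}

\subsection{Independent sets in common neighbourhoods}

Call a function $w:A\to(-\infty,3]$ \emph{admissible} if $w_a+w_{a'}\le2|z_{aa'}|$ for every edge $aa'$ of $G[A]$. For such a function put
\[
 \rho_w(a)=\frac{\max\{w_a,0\}}{\beta-\eta(a)}.
\]

\begin{lemma}\label{lem:carowei}
If $w$ is admissible, every $A'\subseteq A$ contains an independent set of size at least $\sum_{a\in A'}\rho_w(a)$.
\end{lemma}
\begin{proof}
We may assume that $w$ is positive on $A'$. Give the vertices $a\in A'$ independent exponential variables of rates $\sqrt{w_a}$. Keep a vertex if its variable is smaller than those of all its neighbours in $A'$. The kept vertices are independent, and $a$ is kept with probability
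\[
 \frac{w_a}{w_a+\sum_{a'\in N(a)\cap A'}\sqrt{w_aw_{a'}}}
 \ge\frac{w_a}{3+\sum_{a'\in A}|z_{aa'}|}\ge\rho_w(a).\qedhere
\]
\end{proof}

Say that $B$ is \emph{$\kappa$-spread} if, for every assignment of nonnegative costs to its vertices, some independent $(p+1)$-set in $B$ has at most $\kappa$ times the total cost.

\begin{lemma}\label{lem:spread}
If $B$ is $\kappa$-spread and $w$ is admissible on $A$, then
\[
 \sum_{a\in A}\bigl(1-\kappa h(a)\bigr)\rho_w(a)\le q.
\]
\end{lemma}
\begin{proof}
Give $b\in B$ the cost $\sum_{a\in A\setminus N(b)}\rho_w(a)$. The total cost is $\sum_ah(a)\rho_w(a)$. Take an independent $(p+1)$-set with at most $\kappa$ times this cost, and let $A'$ be its common neighbourhood in $A$. Then $\sum_{a\in A'}\rho_w(a)$ is at least the displayed sum. Since $A'$ has no independent $(q+1)$-set, Lemma~\ref{lem:carowei} completes the proof.
\end{proof}

\begin{lemma}\label{lem:firstbound}
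We have $|A|\le q\beta$, and every admissible function on $A$ has sum at most $q\beta$.
\end{lemma}
\begin{proof}
We first check that
\[
 w^0_a=\frac{\beta-\eta(a)}{\beta-h(a)}=1-\frac{\eta(a)-h(a)}{\beta-h(a)}
\]
is admissible. The ends of an edge $aa'$ have at least $|B|-h(a)-\beta=\delta-h(a)$ common neighbours in $B$. By \eqref{eq:ratio} this is at least $2(\beta-h(a))$, and the same holds with $a'$ in place of $a$. The numbers $\eta_{ab}$ sum to $\eta(a)-h(a)$ over the neighbours $b$ of $a$. Averaging \eqref{eq:tri} over the common neighbours therefore gives $|z_{aa'}|\ge(w^0_a+w^0_{a'})/2$. Note that $\rho_{w^0}(a)=1/(\beta-h(a))\ge1/\beta$.

By the corresponding statement for $B$ and Lemma~\ref{lem:carowei}, every $B'\subseteq B$ contains an independent set of size at least $|B'|/\alpha$. Given costs on $B$, the $\lfloor p\alpha\rfloor+1$ cheapest vertices thus contain an independent $(p+1)$-set. Each of them has at most a fraction $1/(|B|-\lfloor p\alpha\rfloor)$ of the total cost. By \eqref{eq:ratio},
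\[
 |B|-p\alpha=\delta+\beta-p\alpha\ge(p+1)\beta.
\]
Hence $B$ is $(1/\beta)$-spread.

Apply Lemma~\ref{lem:spread} with $\kappa=1/\beta$. For $w^0$ every summand equals $1/\beta$, so $|A|\le q\beta$. For any admissible $w$, the summand at $a$ is at least $w_a/\beta$, because $h(a)\le\eta(a)$.
\end{proof}

\subsection{The four-clique constraints}

\begin{proof}[Proof of Proposition~\ref{prop:unbalanced}]
By Lemma~\ref{lem:firstbound} and its counterpart for $B$,
\[
 x=\frac{q\beta}{|A|}\ge1,\qquad y=\frac{q\alpha}{|B|}\ge1.
\]
In particular $2\delta+\varepsilon=n\le q\varepsilon$, which contradicts \eqref{eq:ratio} if $q\le2p+1$. So assume that $q\ge14$, and by symmetry that $\beta\le\alpha$.

Multiply $x(\delta+\alpha)=q\beta$ by $q+y$, multiply $y(\delta+\beta)=q\alpha$ by $q+x$, and add. This gives
\[
 \frac\delta\varepsilon=\frac{q^2-xy}{q(x+y)+2xy}.
\]
If $x+y\ge3$, then $xy\ge x+y-1\ge2$, and the right side is at most $(q^2-2)/(3q+4)$. Hence \eqref{eq:ratio} implies
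\begin{equation}\label{eq:theta}
 \theta:=3-y>x.
\end{equation}
We shall prove the opposite inequality.

From $x\ge1$ and \eqref{eq:ratio} we get $(q+1)\beta\ge\delta+\varepsilon>(q+1)(q+2)\varepsilon/(3q+4)$. Thus $\beta>\varepsilon/3$ and $\alpha<2\varepsilon/3$. Also $\delta>4\varepsilon$, since $q\ge14$. Therefore
\begin{equation}\label{eq:sizes}
 |A|<\frac76\delta,\qquad (p+1)\alpha<\frac23(\delta+\varepsilon)<\frac56\delta.
\end{equation}

We use these estimates to improve the spread of $B$. Averaging the counterpart of \eqref{eq:tri} over $A$ shows that every internal edge at $b\in B$ has absolute weight at least
\[
 1-\frac{\eta(b)+\alpha}{|A|}=\frac{\delta-\eta(b)}{|A|}.
\]
By the counterpart of \eqref{eq:budget},
\[
 |N[b]\cap B|\le|A|\,\frac{\alpha-\eta(b)}{\delta-\eta(b)}\le\frac{\alpha|A|}\delta<\frac{|B|}{p+1},
\]
where the last step uses \eqref{eq:sizes}. Given costs on $B$, repeatedly choose the cheapest remaining vertex and delete its closed neighbourhood. Arrange the costs in increasing order as a step function on $(0,|B|]$, and divide this interval into $p+1$ equal pieces. After $i$ choices at most $i|B|/(p+1)$ vertices have been deleted. The next choice therefore costs at most the average of the step function on piece $i+1$. It follows that $B$ is $\kappa$-spread with $\kappa=(p+1)/|B|$.

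Next let $e=aa'$ and $f=bb'$ be edges inside $A$ and $B$, and let $\eta(e,f)$ be the sum of $\eta$ over the four cross pairs between them. We claim that
\begin{equation}\label{eq:four}
 |z_e|+|z_f|\ge3-\frac32\eta(e,f).
\end{equation}
If all four pairs are edges, the four-clique constraint gives $|z_e|+|z_f|\ge3-\eta(e,f)$. Otherwise, say $ab$ is a nonedge, so that $\eta_{ab}=1$. Apply \eqref{eq:tri} to $e$ and $b'$, and its counterpart to $f$ and $a'$. Each of $|z_e|,|z_f|$ is then at least $2-\eta(e,f)$. Both are nonnegative, so their sum is at least $\frac32(2-\eta(e,f))$. This proves \eqref{eq:four}.

Every admissible function on $B$ has sum at most $q\alpha$, by Lemma~\ref{lem:firstbound}. Linear programming duality supplies numbers $\xi_b,\xi_f\ge0$, indexed by the vertices and edges of $G[B]$, such that
\[
 \xi_b+\sum_{f\ni b}\xi_f=1\quad(b\in B),\qquad
 3\sum_b\xi_b+2\sum_f\xi_f|z_f|\le q\alpha.
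\]
Fix $e=aa'$. Sum \eqref{eq:four} with coefficients $2\xi_f$, and add the trivial inequality $|z_e|+3\ge3$ with coefficients $\xi_b$. The coefficients total $|B|$, and $\sum_f\xi_f\eta(e,f)\le\eta(a)+\eta(a')$. After division by $|B|$ we obtain
\[
 |z_{aa'}|\ge\theta-\frac{3(\eta(a)+\eta(a'))}{|B|}.
\]
Thus $w_a=\theta-6\eta(a)/|B|$ is admissible on $A$.

By \eqref{eq:ratio}, \eqref{eq:theta} and \eqref{eq:sizes},
\[
 p\beta+\frac{6\beta}\theta\le\frac{p\varepsilon}2+\frac{6|A|}q\le\frac\delta2+\frac\delta2=|B|-\beta.
\]
Equivalently, $\kappa+6/(\theta|B|)\le1/\beta$. As $h(a)\le\eta(a)<\beta$, this gives
\[
 \bigl(1-\kappa h(a)\bigr)w_a
 \ge\theta\bigl(1-\kappa\eta(a)\bigr)\left(1-\frac{6\eta(a)}{\theta|B|}\right)
 \ge\theta\left(1-\frac{\eta(a)}\beta\right).
\]
Every summand in Lemma~\ref{lem:spread} is therefore at least $\theta/\beta$. Hence $\theta|A|/\beta\le q$, that is, $\theta\le x$. This contradicts \eqref{eq:theta}.
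\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbalanced}]
Repeated deletion of a vertex of least signed degree, with Proposition~\ref{prop:unbalanced}, gives $z(G)\le\lambda n(n+1)/2+3n$ for every weighting of a $K_{p+1,q+1}$-free graph. Lemma~\ref{lem:rounding} gives the upper bound in \eqref{eq:density}. The two constructions in Lemma~\ref{lem:examples}, the first with $t=p$ when $p\ge1$, are $K_{p+1,q+1}$-free and give the lower bound. The second construction is also $\ind_{q+1}$-free, and every $\ind_{q+1}$-free graph is $K_{1,q+1}$-free. This proves the assertion for edgeless graphs. Finally, if $p+q+2>20$ and $q\le13$, then $p\ge6$ and $q\le2p+1$. So every biclique with more than twenty vertices is covered.
\end{proof}

\section{Open problems}

The constant $n_0$ in Theorem~\ref{thm:main} depends on Lemma~\ref{lem:rounding}, and our argument gives no useful value for it. Lemma~\ref{lem:cut}, however, holds at all orders. This suggests the following extension of the chordal case of the conjecture in \cite{Oke}, which remains open.

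\begin{conjecture}
For all $n,t\ge1$, we have $\cp(n,K_{t+1,t+1})=F_t(n)$.
\end{conjecture}

Theorem~\ref{thm:unbalanced} leaves finitely many forbidden graphs undecided. Does \eqref{eq:density} hold whenever $0\le p\le q$ and $q\ge2$? The first case is that of claw-free graphs, for which it predicts $n^2/14+o(n^2)$. A proof would have to use cliques of order greater than four, since $\cp_4(K_n)\ge\binom n2/6$. It would also be of interest to find $\cp(n,K_{p+1,q+1})$ exactly for $p<q$ and large $n$.

\end{document}
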